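\documentclass[10pt]{amsart}
\usepackage{amssymb,geometry,esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[The gradient bound for orthotropic diffusion]{A short proof of the gradient bound\\ for orthotropic nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65, 35B65, 35K92}
\keywords{Orthotropic $p$-Laplacian, degenerate parabolic equations, Lipschitz estimates.}

\begin{document}

\begin{abstract}
We give a short proof of the scale invariant gradient bound of Bousquet, Brasco, Leone and Verde for the parabolic orthotropic $p$-Laplace equation, for every $p>2$ and in every dimension. The a priori estimate follows from one energy inequality for one partial derivative, and uses ellipticity in one direction only.
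\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Aim of the paper}
Fix an exponent $p>2$, a bounded open interval $I$ and a bounded open set $\Omega\subset\mathbb{R}^N$. This paper is concerned with the equation
\begin{equation}
\label{eq}
u_t=\sum_{i=1}^N \left(|u_{x_i}|^{p-2}\,u_{x_i}\right)_{x_i},\qquad \mbox{ in }I\times\Omega.
\end{equation}
Diffusion in the direction $x_i$ stops wherever $u_{x_i}=0$, no matter how large the other derivatives are. For this reason, the gradient estimates for the evolutionary $p$-Laplacian (see \cite[Chapter VIII]{Dib}) do not cover \eqref{eq}.

Bousquet, Brasco, Leone and Verde proved in \cite{BBLV} that the spatial gradient of a solution is nevertheless locally bounded. Their proof builds on their elliptic paper \cite{BBLVell}. It combines Caccioppoli inequalities which mix two partial derivatives, a finite recursion on the exponents of these derivatives, and a Moser iteration with an interpolation at each step. Ambrosio \cite{Am} extended the result to widely degenerate equations, again by Moser iteration. For the stationary equation, there is also a viscosity proof due to Demengel \cite{De}.

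Our aim is to prove the theorem of \cite{BBLV} by a much shorter argument. It needs no mixed Caccioppoli inequality, no recursion on exponents, no Sobolev embedding and no iteration lemma.

\subsection{Main result}
We write $\nabla$ for the gradient in $x$, and we denote parabolic cubes by
\[
\mathcal{Q}_{\tau,R}(t_0,x_0)=(t_0-\tau,t_0)\times\big(x_0+(-R,R)^N\big).
\]
The following is the Main Theorem of \cite{BBLV}, with the same dependence on all the parameters.

\begin{main}
For $p>2$, every local weak solution $u\in L^p_{\rm loc}(I;W^{1,p}_{\rm loc}(\Omega))$ of \eqref{eq} satisfies $\nabla u\in L^\infty_{\rm loc}(I\times\Omega)$. Moreover, there is $C=C(N,p)>0$ such that
\begin{equation}
\label{estimate}
\begin{split}
\|\nabla u\|_{L^\infty(\mathcal{Q}_{\sigma\tau,\sigma R}(t_0,x_0))}&\le \frac{C}{(1-\sigma)^\frac{N+2}{2}}\,\left(\frac{\tau}{R^2}\right)^\frac{1}{2}\left(\fint_{\mathcal{Q}_{\tau,R}(t_0,x_0)} |\nabla u|^p\,dt\,dx\right)^\frac{1}{2}\\
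&\quad+C\left((1-\sigma)\,\frac{R^2}{\tau}\right)^\frac{1}{p-2},
\end{split}
\end{equation}
whenever $\mathcal{Q}_{\tau,R}(t_0,x_0)\Subset I\times\Omega$ and $0<\sigma<1$.
\end{main}

\begin{rem}[Quoted results]
We quote only the existence and interior smoothness of solutions to \emph{uniformly} parabolic equations, stated as Theorem \ref{teo:classical} below. This serves to construct smooth approximations, and none of its constants enters \eqref{estimate}. In contrast with \cite{BBLV}, the approximation does not call on the gradient regularity theory for equations with $p$-growth.
\end{rem}

\subsection{Technical aspects of the proof}
Formally, $V=u_{x_1}$ solves the linear equation
\[
V_t=\sum_{i=1}^N (b_i\,V_{x_i})_{x_i},\qquad b_i=(p-1)\,|u_{x_i}|^{p-2}.
\]
On the set where $V$ is large, only $b_1$ is bounded from below. The energy inequality for a truncation of $V$ therefore controls only its derivative in the direction $x_1$. The mixed inequalities of \cite{BBLV} are designed to recover the other $N-1$ derivatives.

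We never estimate those derivatives. We use instead that \emph{$V$ is itself the derivative of $u$ in the good direction}. Suppose that $|\nabla u|\le 1$ and that $V$ exceeds some level on a segment of length $\ell$ parallel to the $x_1$-axis. The mean of $V$ on the segment is a difference quotient of $u$. Hence it changes little when the segment is moved sideways by a small multiple of $\ell$, and $V$ is large on average in a tube of volume comparable to $\ell^N$. Consequently, if a truncation of $V$ has small $L^2$ norm, its superlevel sets consist of short segments. On short segments, the one-dimensional Poincar\'e inequality has a small constant. This gives the same gain $2/N$ as the Sobolev inequality (Lemma \ref{lm:sobolev}).

A density estimate follows: if $V=1$ at a point, then $V>1/2$ on a set of definite measure (Lemma \ref{lm:density}). The assumption that $\nabla u$ is bounded by a universal constant is harmless, because any smooth solution satisfies it after a rescaling around a maximum point of its weighted gradient. When we scale back, the density estimate becomes \eqref{estimate}.

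The closest results to Lemma \ref{lm:density} that we know of are in two recent papers on $C^{1,\alpha}$ regularity in the elliptic case. Guan, Liang, Wang and Zhou prove a stationary density estimate of this kind in \cite[Lemma 4.1]{GLWZ}, by means of a mixed Caccioppoli inequality. Lee, Ok and Stroffolini obtain related estimates in \cite[Section 3]{LOS}, by comparing derivatives in nearby directions. Both papers control the full gradient of a truncation and then apply the Sobolev inequality. Both take the Lipschitz bound as known.

Apart from Lemma \ref{lm:sobolev}, the devices we use are standard. The work with level sets is De Giorgi's method, in Stampacchia's formulation. Subtracting a barrier in place of multiplying by a cut-off function is a known variant of it, see for instance \cite{CCV}. The weighted maximum comes from small energy estimates for harmonic maps \cite{Sc}, and the intrinsic time scale from \cite{Dib}. The convergence of the approximations is proved by monotonicity, as in \cite[Section 5]{BBLV}.

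\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation and proves the substitute for the Sobolev inequality. Section \ref{sec:3} introduces the regularized equation and proves the density estimate. We deduce the a priori bound in Section \ref{sec:4} and pass to the limit in Section \ref{sec:5}.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation and local solutions}
A function $u\in L^p_{\rm loc}(I;W^{1,p}_{\rm loc}(\Omega))$ is a \emph{local weak solution} of \eqref{eq} if the equation holds in the sense of distributions. We set
\[
K=[-1,1]^N,\qquad Q=[-1,0]\times K,\qquad |\xi|_\infty=\max_{1\le i\le N}|\xi_i|,\qquad p'=\frac{p}{p-1}.
\]
A function is smooth on a compact set if it is $C^\infty$ in a neighborhood of that set. Points of $\mathbb{R}^N$ are written $x=(x_1,y)$. When $N=1$, the variable $y$ and the integrations over it are to be omitted. The positive constants $c$ and $C$ may change from line to line.

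\subsection{A Sobolev-type inequality in one direction}

\begin{lm}
\label{lm:sobolev}
Let $f$ be smooth on $K$, with $|\nabla f|\le L$. Suppose that $w=(f_{x_1})_+$ vanishes outside $[-1/2,1/2]^N$. Then, for every $\delta>0$,
\[
\big|\{w>2\,\delta\}\big|\le C\left(\frac{1}{\delta^{2N+1}}\int_K w^2\,dx\right)^\frac{2}{N}\int_K w_{x_1}^2\,dx,
\]
where $C=C(N,L)$.
\end{lm}

\begin{proof}
Fix $y$, let $(\alpha,\beta)$ be a connected component of $\{x_1: w(x_1,y)>\delta\}$, and put $\ell=\beta-\alpha$. The existence of such a component forces $\delta<L$, $\ell\le 1$ and $y\in[-1/2,1/2]^{N-1}$. Hence the ball $B\subset\mathbb{R}^{N-1}$ with center $y$ and radius $\delta\,\ell/(4L)$ lies in $[-1,1]^{N-1}$. For $y'\in B$, the Lipschitz bound on $f$ gives
\[
\int_\alpha^\beta w(x_1,y')\,dx_1\ge f(\beta,y')-f(\alpha,y')\ge f(\beta,y)-f(\alpha,y)-\frac{\delta\,\ell}{2}\ge \frac{\delta\,\ell}{2}.
\]
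By the Cauchy--Schwarz inequality, $\int_\alpha^\beta w(x_1,y')^2\,dx_1\ge \delta^2\,\ell/4$. Integration over $y'\in B$ yields
\begin{equation}
\label{tube}
\delta^{N+1}\,\ell^N\le C\int_K w^2\,dx.
\end{equation}
Suppose now that $w(\cdot,y)$ exceeds $2\,\delta$ somewhere in $(\alpha,\beta)$. Since $w(\alpha,y)=\delta$, the Cauchy--Schwarz inequality gives $\delta^2\le \ell\int_\alpha^\beta w_{x_1}(x_1,y)^2\,dx_1$. Together with \eqref{tube}, this shows that
\[
\ell\le \left(\frac{\ell}{\delta}\right)^2\int_\alpha^\beta w_{x_1}(x_1,y)^2\,dx_1\le C\left(\frac{1}{\delta^{2N+1}}\int_K w^2\,dx\right)^\frac{2}{N}\int_\alpha^\beta w_{x_1}(x_1,y)^2\,dx_1.
\]
The components of this kind are disjoint and cover $\{x_1: w(x_1,y)>2\,\delta\}$. We conclude by summing over them and integrating in $y$.
\end{proof}

\section{Level set estimates for a regularized equation}
\label{sec:3}

\subsection{An approximating equation}
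For $0\le\varepsilon<1$ and $s\in\mathbb{R}$, define
\[
a_\varepsilon(s)=(p-1)\left(\frac{\varepsilon+s^2}{1+\varepsilon\,s^2}\right)^\frac{p-2}{2},\qquad g_\varepsilon(s)=\int_0^s a_\varepsilon(\xi)\,d\xi,\qquad \Phi_\varepsilon(s)=a_\varepsilon(s)\,s^2.
\]
Thus $g_0(s)=|s|^{p-2}\,s$ and $\Phi_0(s)=(p-1)\,|s|^p$. As $\varepsilon\to0$, the three functions converge locally uniformly to $a_0$, $g_0$ and $\Phi_0$. Each $a_\varepsilon$ is even, is non-decreasing on $[0,\infty)$, and satisfies
\begin{equation}
\label{doubling}
a_\varepsilon(\lambda\,s)\le \lambda^{p-2}\,a_\varepsilon(s),\qquad \mbox{ for } \lambda\ge 1.
\end{equation}
For $\varepsilon>0$, the function $a_\varepsilon$ is smooth and lies between two positive constants. The equation
\begin{equation}
\label{reg}
v_t=\sum_{i=1}^N \big(g_\varepsilon(v_{x_i})\big)_{x_i}
\end{equation}
is then uniformly parabolic, and the following classical result applies to it.

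\begin{teo}
\label{teo:classical}
Let $g\in C^\infty(\mathbb{R})$ satisfy $0<\inf g'\le\sup g'<\infty$. Let $\mathcal{Q}=J\times D$ be a parabolic cube and let $U$ be smooth on $\overline{\mathcal{Q}}$. Then the equation $v_t=\sum_i (g(v_{x_i}))_{x_i}$ has a weak solution $v$ in $\mathcal{Q}$ such that $z=v-U$ satisfies
\[
z\in L^2(J;W^{1,2}_0(D))\cap C(\overline{J};L^2(D)),\qquad z_t\in L^2(J;W^{-1,2}(D)),\qquad z(\inf J,\cdot)=0.
\]
Moreover, $v\in C^\infty(\mathcal{Q})$.
\end{teo}

Existence comes from the theory of monotone operators \cite[Chapter III, Propositions 1.2 and 4.1]{Sh}. Smoothness comes from the linear theory. Indeed, the spatial difference quotients of $v$ are locally bounded in $L^2$ and solve linear equations in divergence form, with diagonal coefficients between $\inf g'$ and $\sup g'$. By the De Giorgi--Nash--Moser estimates \cite[Chapter III, \S\S 8 and 10]{LSU}, $\nabla v$ is locally H\"older continuous. Repeated use of the interior Schauder theory \cite[Chapter IV]{Lie} then gives $v\in C^\infty(\mathcal{Q})$.

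\subsection{A density estimate for one partial derivative}
If $v$ is a smooth solution of \eqref{reg}, then $V=v_{x_1}$ solves
\begin{equation}
\label{linear}
V_t=\sum_{i=1}^N (b_i\,V_{x_i})_{x_i},
\end{equation}
with $b_i=a_\varepsilon(v_{x_i})$. The next lemma concerns this linear equation only. It requires no positive lower bound on $b_2,\dots,b_N$.

\begin{lm}[Density estimate]
\label{lm:density}
Let $v,b_1,\dots,b_N$ be smooth on $Q$, and let $V=v_{x_1}$ solve \eqref{linear} in $Q$. Assume that, for some $\Lambda\ge1$,
\[
|\nabla v|\le\Lambda\quad\mbox{and}\quad 0\le b_i\le\Lambda\quad\mbox{in } Q,\qquad\qquad b_1\ge\frac{1}{\Lambda}\quad \mbox{in } Q\cap\{V>1/2\}.
\]
If $V(0,0)=1$, then $|Q\cap\{V>1/2\}|\ge c$, where $c=c(N,\Lambda)>0$.
\end{lm}

\begin{proof}
On $Q$, and for $0<s\le 1/2$, we define
\[
\psi(t,x)=4\,\Lambda\,(|x|^2-t),\qquad w_s=(V-\psi-1+s)_+,\qquad \mu(s)=\big|\{w_s>0\}\big|.
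\]
Since $\psi\ge0$, we have $w_s\le\Lambda$. Where $w_s>0$, we have $V>1/2$ and $\psi<\Lambda$, and therefore
\begin{equation}
\label{support}
b_1\ge \frac{1}{\Lambda},\qquad |x|<\frac12,\qquad t>-\frac14.
\end{equation}

\noindent
{\bf Step 1: the energy inequality}. Write $w=w_s$. We multiply \eqref{linear} by $2\,w$ and integrate by parts in $x$. There are no boundary terms, by \eqref{support}. Since $\nabla V=\nabla w+\nabla\psi$ on $\{w>0\}$ and $\nabla w=0$ almost everywhere outside this set, we get
\[
\begin{split}
\frac{d}{dt}\int_K w^2\,dx&=-2\sum_{i=1}^N\int_K b_i\,(w_{x_i}+\psi_{x_i})\,w_{x_i}\,dx+8\,\Lambda\int_K w\,dx\\
&\le-\sum_{i=1}^N\int_K b_i\,w_{x_i}^2\,dx+\int_{\{w(t,\cdot)>0\}}\big(\Lambda\,|\nabla\psi|^2+8\,\Lambda^2\big)\,dx.
\end{split}
\]
We keep only the term $i=1$ of the last sum and integrate from $t=-1$, where $w=0$. By \eqref{support},
\begin{equation}
\label{energy}
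\sup_{-1\le t\le 0}\int_K w_s^2\,dx+\iint_Q (w_s)_{x_1}^2\,dt\,dx\le C\,\mu(s).
\end{equation}

\noindent
{\bf Step 2: comparison of two levels}. For each fixed $t$, we have $w_s(t,\cdot)=(f_{x_1})_+$, where
\[
f(x_1,y)=v(t,x_1,y)-\int_0^{x_1}\big(\psi(t,\xi,y)+1-s\big)\,d\xi,\qquad |\nabla f|\le C(N,\Lambda).
\]
We apply Lemma \ref{lm:sobolev} with $\delta=s/4$ and integrate in $t$. Since $\{w_s>s/2\}=\{w_{s/2}>0\}$, inequality \eqref{energy} gives
\[
\mu(s/2)\le C\left(\frac{\mu(s)}{s^{2N+1}}\right)^\frac{2}{N}\mu(s).
\]
In terms of $\theta(s)=\mu(s)/s^{2N+1}$, this reads
\begin{equation}
\label{theta}
\theta(s/2)\le C_0\,\theta(s)^{1+\frac{2}{N}},\qquad \mbox{ for } 0<s\le\frac12,
\end{equation}
with $C_0=C_0(N,\Lambda)$.

\vskip.2cm\noindent
{\bf Step 3: conclusion}. Let $m$ be the infimum of $\theta$ on $(0,1/2]$. The function $V-\psi$ is Lipschitz on $Q$ and equals $1$ at the origin. Hence $\mu(s)\ge\kappa\,s^{N+1}$ for some $\kappa>0$ depending on $v$, and so $m>0$. Taking the infimum in \eqref{theta}, we find $m\le C_0\,m^{1+2/N}$. Thus $m\ge C_0^{-N/2}$, a bound which does not involve $\kappa$. Finally,
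\[
|Q\cap\{V>1/2\}|\ge\mu(1/2)\ge 2^{-2N-1}\,C_0^{-\frac N2}.\qedhere
\]
\end{proof}

\section{Uniform Lipschitz estimate for the regularized equation}
\label{sec:4}

\begin{prop}
\label{prop:apriori}
Let $0<\varepsilon<1$, and let $v$ be a smooth solution of \eqref{reg} on the closure of $\mathcal{Q}_{\tau,R}(t_0,x_0)$. Then $M_0=|\nabla v(t_0,x_0)|_\infty$ satisfies
\[
a_\varepsilon(M_0)\le\frac{R^2}{\tau}\qquad\mbox{ or }\qquad M_0^2\le\frac{C}{R^{N+2}}\,\sum_{i=1}^N\iint_{\mathcal{Q}_{\tau,R}(t_0,x_0)}\Phi_\varepsilon(v_{x_i})\,dt\,dx,
\]
where $C$ depends only on $N$ and $p$.
\end{prop}

\begin{proof}
We omit the index $\varepsilon$. We may assume that $(t_0,x_0)=(0,0)$, $M_0>0$ and $a(M_0)>R^2/\tau$.

\vskip.2cm\noindent
{\bf Step 1: choice of a point}. The function
\[
\rho(t,x)=\max\left\{\sqrt{\frac{|t|}{\tau}},\ \frac{|x|_\infty}{R}\right\}
\]
is subadditive, and the closed cube is the set $\{t\le0,\ \rho\le1\}$. Let $(\bar t,\bar x)$ be a maximum point of $(1-\rho)^{N+2}\,|\nabla v|_\infty^2$ on this set, and put
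\[
M=|\nabla v(\bar t,\bar x)|_\infty,\qquad r=\frac{1-\rho(\bar t,\bar x)}{2}.
\]
Comparison with the origin gives
\begin{equation}
\label{origin}
M_0^2\le(2\,r)^{N+2}\,M^2.
\end{equation}
In particular $r>0$ and $M\ge M_0$, so that $a(M)>R^2/\tau$. Maximality also gives
\begin{equation}
\label{nearby}
|\nabla v|_\infty\le 2^\frac{N+2}{2}\,M,\qquad\mbox{ on }\{t\le0,\ \rho\le1-r\}.
\end{equation}
The statement is invariant under permutations of the coordinates and under $v\mapsto-v$. We may thus suppose that $v_{x_1}(\bar t,\bar x)=M$.

\vskip.2cm\noindent
{\bf Step 2: rescaling}. Define
\[
T(t,x)=\left(\bar t+\frac{r^2R^2}{a(M)}\,t,\ \bar x+r\,R\,x\right),\qquad \widetilde v=\frac{v\circ T}{M\,r\,R},\qquad b_i=\frac{a(M\,\widetilde v_{x_i})}{a(M)}.
\]
Since $R^2/a(M)<\tau$, on $Q$ we have $\rho\circ T\le\rho(\bar t,\bar x)+r=1-r$. Hence \eqref{nearby} holds on $T(Q)$. The function $V=\widetilde v_{x_1}=(v_{x_1}\circ T)/M$ solves \eqref{linear} in $Q$, and $V(0,0)=1$. By \eqref{nearby}, \eqref{doubling} and the monotonicity of $a$, in $Q$ we have
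\[
|\nabla\widetilde v|_\infty\le2^\frac{N+2}{2},\qquad 0\le b_i\le2^\frac{(N+2)(p-2)}{2},\qquad b_1\ge2^{2-p}\ \mbox{ where } V>\frac12.
\]
Thus Lemma \ref{lm:density} applies with $\Lambda=\Lambda(N,p)$. The Jacobian of $T$ is $(r\,R)^{N+2}/a(M)$, so $v_{x_1}>M/2$ on a subset of $T(Q)$ of measure at least $c\,(r\,R)^{N+2}/a(M)$. On this subset, $\Phi(v_{x_1})\ge2^{-p}\,a(M)\,M^2$ by \eqref{doubling}. Therefore
\[
\iint_{\mathcal{Q}_{\tau,R}(0,0)}\Phi(v_{x_1})\,dt\,dx\ge c\,(r\,R)^{N+2}\,M^2,
\]
and \eqref{origin} concludes the proof.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:5}

Fix $\mathcal{Q}=\mathcal{Q}_{\tau,R}(t_0,x_0)\Subset I\times\Omega$, and write $\mathcal{Q}=J\times D$. All constants in this section depend only on $N$ and $p$.

\vskip.2cm\noindent
{\bf Part 1: construction of the approximations}. We claim that there exist $\varepsilon_n\to0$ and solutions $v^n\in C^\infty(\mathcal{Q})$ of \eqref{reg} with $\varepsilon=\varepsilon_n>0$, such that
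\begin{equation}
\label{claim}
\nabla v^n\to\nabla u\ \mbox{ a.\,e. in }\mathcal{Q},\qquad \limsup_{n\to\infty}\,\sum_{i=1}^N\iint_{\mathcal{Q}}\Phi_{\varepsilon_n}(v^n_{x_i})\,dt\,dx\le C\iint_{\mathcal{Q}}|\nabla u|^p\,dt\,dx.
\end{equation}
We shall use three elementary inequalities, valid for $0<\varepsilon<1$ and $s,h\in\mathbb{R}$:
\begin{align}
\Phi_\varepsilon(s+h)&\le2^p\,\big(\Phi_\varepsilon(s)+\Phi_\varepsilon(h)\big),\label{sum}\\
\big(g_\varepsilon(s+h)-g_\varepsilon(s)\big)\,h&\ge c\,\Phi_\varepsilon(h),\label{monotone}\\
\Phi_\varepsilon(h)&\ge c\,\min\big\{|h|^p,\ \varepsilon^\frac{2-p}{2}\,h^2\big\}.\label{coercive}
\end{align}
The first follows from \eqref{doubling}. So does the second, since $a_\varepsilon\ge a_\varepsilon(h/4)$ on at least half of any interval of length $|h|$. The third follows from $1+\varepsilon\,h^2\le2\max\{1,\varepsilon\,h^2\}$.

Let $U^n$ and $H^n_i$ be the convolutions of $u$ and $g_0(u_{x_i})$ with a standard space-time mollifier of radius $1/n$. For $n$ large they are smooth on $\overline{\mathcal{Q}}$, and \eqref{eq} gives
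\[
U^n_t=\sum_{i=1}^N(H^n_i)_{x_i}.
\]
Moreover, $\nabla U^n\to\nabla u$ in $L^p(\mathcal{Q})$, while $H^n_i$ and $g_0(U^n_{x_i})$ both converge to $g_0(u_{x_i})$ in $L^{p'}(\mathcal{Q})$. For fixed $n$, the functions $\nabla U^n$ and $H^n_i$ are bounded, and $g_\varepsilon\to g_0$, $\Phi_\varepsilon\to\Phi_0$ locally uniformly. We can therefore choose $0<\varepsilon_n<1/n$ so small that, with $E^n_i=H^n_i-g_{\varepsilon_n}(U^n_{x_i})$,
\begin{equation}
\label{choice}
\iint_{\mathcal{Q}}\Big(|E^n_i|^{p'}+\varepsilon_n^\frac{p-2}{2}\,|E^n_i|^2\Big)\,dt\,dx\to0,\qquad \iint_{\mathcal{Q}}\Phi_{\varepsilon_n}(U^n_{x_i})\,dt\,dx\to\iint_{\mathcal{Q}}\Phi_0(u_{x_i})\,dt\,dx.
\end{equation}

Let $v^n$ be given by Theorem \ref{teo:classical}, with $g=g_{\varepsilon_n}$ and $U=U^n$. The difference $z^n=v^n-U^n$ has zero initial and lateral data, and solves
\[
z^n_t=\sum_{i=1}^N\Big(g_{\varepsilon_n}(U^n_{x_i}+z^n_{x_i})-g_{\varepsilon_n}(U^n_{x_i})-E^n_i\Big)_{x_i}.
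\]
We test this equation with $z^n$. The time derivative contributes $\frac12\int_D z^n(t_0,x)^2\,dx\ge0$. Hence, by \eqref{monotone},
\[
\sum_{i=1}^N\iint_{\mathcal{Q}}\Phi_{\varepsilon_n}(z^n_{x_i})\,dt\,dx\le C_1\sum_{i=1}^N\iint_{\mathcal{Q}}|E^n_i|\,|z^n_{x_i}|\,dt\,dx.
\]
Young's inequality, with exponent $p$ or $2$ according to which term attains the minimum in \eqref{coercive}, gives
\[
C_1\,|E|\,|h|\le\frac12\,\Phi_\varepsilon(h)+C\,\Big(|E|^{p'}+\varepsilon^\frac{p-2}{2}\,|E|^2\Big),\qquad\mbox{ for } E,h\in\mathbb{R}.
\]
The integrals of $\Phi_{\varepsilon_n}(z^n_{x_i})$ are finite, because $a_{\varepsilon_n}$ is bounded. We may thus absorb them and deduce from \eqref{choice} that
\[
\sum_{i=1}^N\iint_{\mathcal{Q}}\Phi_{\varepsilon_n}(z^n_{x_i})\,dt\,dx\to0.
\]
With \eqref{sum} and \eqref{choice}, this proves the inequality in \eqref{claim}. With \eqref{coercive}, it shows that $\min\{|z^n_{x_i}|^p,|z^n_{x_i}|^2\}\to0$ in $L^1(\mathcal{Q})$. Along a subsequence, we then have $\nabla z^n\to0$ and $\nabla U^n\to\nabla u$ almost everywhere. The claim follows.

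\vskip.2cm\noindent
{\bf Part 2: passage to the limit}. Let $(t,x)\in\mathcal{Q}_{\sigma\tau,\sigma R}(t_0,x_0)$ be a point at which $\nabla v^n\to\nabla u$. The closure of $\mathcal{Q}_{(1-\sigma)\tau,(1-\sigma)R}(t,x)$ is contained in $\mathcal{Q}$, so Proposition \ref{prop:apriori} applies to $v^n$ on this smaller cube. One of its two alternatives holds for infinitely many $n$. By \eqref{claim} and the locally uniform convergence of $a_{\varepsilon_n}$ to $a_0$, we obtain
\[
(p-1)\,|\nabla u(t,x)|_\infty^{p-2}\le(1-\sigma)\,\frac{R^2}{\tau}\qquad\mbox{ or }\qquad |\nabla u(t,x)|_\infty^2\le\frac{C\,\|\nabla u\|^p_{L^p(\mathcal{Q})}}{(1-\sigma)^{N+2}\,R^{N+2}}.
\]
Since $|\mathcal{Q}|=2^N\,\tau\,R^N$ and $|\nabla u|\le\sqrt N\,|\nabla u|_\infty$, in either case $|\nabla u(t,x)|$ is bounded by the right-hand side of \eqref{estimate}. This holds at almost every point of $\mathcal{Q}_{\sigma\tau,\sigma R}(t_0,x_0)$, which proves \eqref{estimate}. As the open cubes of this form cover $I\times\Omega$, we also get $\nabla u\in L^\infty_{\rm loc}(I\times\Omega)$.\qed

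\end{document}
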